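\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Maximum edge-cuts in cubic graphs with large girth: a counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kardo\v s, Kr\'al' and Volec proved that every cubic graph of large enough girth
has a random edge-cut containing each edge with probability at least $0.88672$.
We give an elementary proof, in which the constant becomes $8/9-\eps$.
The graph is split into trees, and the trees are colored greedily in a random
order. About a third of the edges run between trees, and each of them costs at
most about a third of an edge on average.
\end{abstract}

\section{Introduction}

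Color the vertices of a graph red and blue. The edges whose ends have different
colors form an {\em edge-cut}, and we call the other edges {\em bad}. This paper
is about making bad edges rare in cubic graphs without short cycles.

Z\'yka~\cite{zyka} showed that an $n$-vertex cubic graph of large girth has an
edge-cut with $(9/7-o(1))n$ edges. For random cubic graphs, D\'\i az, Do, Serna
and Wormald~\cite{ddsw} obtained $1.32595n$. Kardo\v s, Kr\'al' and
Volec~\cite{kkv} improved both bounds to $1.33008n$, by proving that every cubic
graph of girth at least $637\,789$ has a random edge-cut that contains
{\em each} edge with probability at least $0.88672$. Their proof follows a system
of recurrences through $318\,894$ rounds by computer. Larger edge-cuts were later
found by Cs\'oka~\cite{csoka} and by Gamarnik and Li~\cite{gl}. The proportion of
edges that can be guaranteed as the girth grows is now known to lie between
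$0.912$ and $0.92386$; see~\cite{mrs} for an account.

The simplest earlier proofs of the theorem of~\cite{kkv} that we know are those of
Lyons~\cite{lyons} and of Thompson, Parekh and Marwaha~\cite{tpm}. Both are finite
versions of the Gaussian waves of Cs\'oka, Gerencs\'er, Harangi and
Vir\'ag~\cite{cghv}. A vertex is colored by the sign of a weighted sum of
independent Gaussians, with weights that approximate an eigenfunction at the
bottom of the spectrum of the cubic tree. The formula for the sign correlation of
two Gaussians then gives a probability tending to
$\arccos(-2\sqrt2/3)/\pi\approx0.8918$.

Our proof replaces the analysis by counting. It takes place on a finite
probability space, quotes no theorem, and has no weights to find and no
correlations or transcendental numbers to evaluate. The constant comes from the
identity $\frac13\cdot\frac13=\frac19$. This is the sense in which it is simpler.
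It is not shorter than the Gaussian computation once the sign formula is granted,
and that computation gives a better constant at a much smaller girth.

A bound that holds for each edge also bounds the {\em fractional cut covering
number} of \v S\'amal~\cite{samal}. This is the least total of non-negative
weights on edge-cuts such that the cuts containing any given edge have total
weight at least one.

\section{New results}

We prove the following form of the theorem of~\cite{kkv}.

\begin{theorem}\label{thm-main}
For every $\eps>0$ there is $g_0$ such that every cubic graph of girth at least
$g_0$ has a random edge-cut containing each edge with probability at least
$8/9-\eps$.
\end{theorem}

For $\eps=1/500$ the proof gives $g_0=82\,083$. As $8/9-1/500>0.8868$, this
contains the result of~\cite{kkv}, including its bound on the girth. The
consequences drawn in~\cite{kkv} follow in the same way as there.

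\begin{corollary}\label{cor-sub}
Theorem~\ref{thm-main} holds, with the same $g_0$, for graphs of maximum degree at
most three. For $\eps<8/9$, such a graph with $m$ edges and girth at least $g_0$
has an edge-cut of size at least $(8/9-\eps)m$ and fractional cut covering number
at most $1/(8/9-\eps)$.
\end{corollary}

\begin{proof}
Cubic graphs of arbitrarily large girth exist~\cite{es}. As in~\cite{hausmann},
subdivide an edge of one with girth at least $g_0$, and attach copies of the
result to the given graph, by bridges at the subdividing vertices, until all
degrees are three. Apply Theorem~\ref{thm-main} and restrict the cut to the given
graph. The first bound follows by taking the expected size. For the second, weight
each cut by its probability divided by $8/9-\eps$.
\end{proof}

\begin{corollary}
For every $\eps>0$, a random $n$-vertex cubic graph asymptotically almost surely
has an edge-cut of size at least $(4/3-\eps)n$.
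\end{corollary}

\begin{proof}
For fixed $g_0$, there are asymptotically almost surely $o(n)$ cycles shorter than
$g_0$~\cite{wormald}. Delete an edge from each of them and apply
Corollary~\ref{cor-sub} with $\eps/2$.
\end{proof}

\section{Structure of the proof}

We split the graph into trees of bounded size, called cells, and color the cells
in a random order, each as well as the earlier ones allow
(Section~\ref{sec-proc}). All edges are equally likely to be bad, so it is enough
to count bad edges. When the turn of a cell comes, its colored neighbors have
independent uniform colors (Section~\ref{sec-indep}). If there are $k$ of them,
the cell creates at most $k/3$ bad edges on average (Section~\ref{sec-rec}).
Finally, if there are few cells, then only about $n/2$ of the $3n/2$ edges join
different cells, and so at most about $n/6$ edges are bad
(Section~\ref{sec-param}).

The ingredients have the following origins. Coloring in a bounded number of random
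rounds, with independence supplied by the girth, is the approach of Lauer and
Wormald~\cite{lw} and of~\cite{kkv}. Voronoi cells of a sparse random set, colored
independently, were used by Budzinski, Curien and Petri~\cite{bcp} to bound
Cheeger constants. Lemma~\ref{lem-tree} is known in phylogenetics: its proof
follows the parsimony algorithm of Fitch~\cite{fitch}, and Steel~\cite{steel}
found the exact distribution for binary trees. Postponing a vertex that sees both
colors, as that proof does, is also a step in the algorithm of
Cs\'oka~\cite{csoka}. Hausmann~\cite{hausmann} colors single vertices and edges
optimally against randomly colored neighbors. What appears to be new is the
combination, which gives $8/9$ without following the evolution of any process.

\section{Detailed description}\label{sec-proc}

Fix positive integers $K$ and $d$, and an $n$-vertex cubic graph $G$ of girth
greater than $2(K+1)(2d+1)$. The procedure has three steps, and all its random
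choices are made independently.

\begin{enumerate}
\item Each vertex becomes a {\em seed} with probability $1/K$. Each vertex whose
distance from the set of seeds is between $1$ and $d$ selects, uniformly at
random, an edge to a neighbor closer to that set. All other vertices are
{\em roots}.

Following selected edges leads from any vertex to a root in at most $d$ steps, so
these edges form a spanning forest $F$ with one root in each component. The
components are the {\em cells}. They have diameter at most $2d$, so by the girth
assumption they are induced subgraphs of $G$.

\item Each root draws for its cell a uniform {\em time} in $\{1,\dots,K\}$ and a
uniform {\em ranking} (linear order) of the red-blue colorings of the cell. A
{\em back edge} of a cell is an edge joining it to a cell with smaller time.

\item For $i=1,\dots,K$, each cell with time $i$ takes a coloring that minimizes
the number of bad edges among its own edges and its back edges, breaking ties by
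its ranking. This minimum is the {\em cost} of the cell.
\end{enumerate}

The {\em history} $H(v)$ of a vertex $v$ is the subgraph induced by the cell of
$v$ and all cells that can be reached from it along a sequence of adjacent cells
with strictly decreasing times. Given $F$ and the times, the color of $v$ is a
function of the rankings of the cells in $H(v)$. Such a sequence has at most $K$
cells, so every vertex of $H(v)$ is joined to $v$ within $H(v)$ by a path of
length less than $D:=K(2d+1)$.

\begin{proposition}\label{prop-same}
All edges of $G$ are bad with the same probability.
\end{proposition}

\begin{proof}
To carry out Step~1 at a vertex we need only look to distance $d$, so to find its
root and its time we need only look to distance $2d$. To color $v$, it suffices to
do this for the vertices of $H(v)$ and their neighbors, and to read the rankings
in $H(v)$. Hence the ends of an edge can be colored by running the procedure
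within distance $D+2d$ of them. Since the girth exceeds $2(D+2d)+2$, this part of
$G$ is the same tree for every edge, and the procedure does not use the names of
the vertices.
\end{proof}

\section{Independence lemma}\label{sec-indep}

No information about colors passes through a cell before its turn. This keeps its
neighbors independent.

\begin{lemma}\label{lem-indep}
Condition on $F$ and the times. Let $T$ be a cell with $k$ back edges, and let
$u_1,\dots,u_k$ be their ends outside $T$. These vertices are distinct, and their
colors are independent and uniform.
\end{lemma}

\begin{proof}
The cells in $H(u_i)$ have smaller times than $T$, so $H(u_i)$ avoids $T$. Suppose
that $H(u_i)$ meets $H(u_j)$ for some $i\ne j$. Then $u_i$ and $u_j$ are joined
outside $T$ by a path, possibly trivial, of length at most $2D-2$. With the two
back edges and a path in $T$, it forms a cycle of length at most $2D+2d$, which is
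less than the girth. So the histories are disjoint, and the $k$ colors are
functions of disjoint sets of independent rankings. Each color is uniform because
the procedure is symmetric in red and blue.
\end{proof}

\section{Recurrence relation}\label{sec-rec}

The expected cost of a cell is bounded by a single recurrence.

\begin{lemma}\label{lem-tree}
Let $T$ be a tree of maximum degree at most three in which $k$ of the leaves are
precolored independently and uniformly. The expected minimum number of bad edges
in a coloring of $T$ extending the precoloring is at most $k/3$.
\end{lemma}

\begin{proof}
We use induction on the number of vertices. If there are at most two, the
expectation is $1/2$ for $k=2$ and $0$ for $k<2$. Otherwise, let $v$ and $w$ be
the second and third vertices of a longest path. The one or two neighbors of $v$
other than $w$ are leaves. Delete them, so that $v$ becomes a leaf.

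A deleted leaf that is not precolored can be colored last, opposite to $v$. So if
no deleted leaf is precolored, we apply induction directly. If exactly one is, we
first precolor $v$ with the opposite color, which leaves $k$ unchanged.

Suppose that two deleted leaves are precolored. With probability $1/2$ their
colors agree. We then precolor $v$ with the opposite color, so that neither
deleted edge is bad and $k-1$ precolored leaves remain. With probability $1/2$
their colors differ. Then exactly one deleted edge is bad whatever the color of
$v$, so we leave $v$ uncolored and $k-2$ precolored leaves remain. Conditioned on
either event, the colors of the remaining precolored leaves are independent and
uniform. By induction, the expectation is at most
\[
\frac12\cdot\frac{k-1}{3}+\frac12\left(1+\frac{k-2}{3}\right)=\frac k3 .\qedhere
\]
\end{proof}

\section{Setting up the parameters}\label{sec-param}

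\begin{proof}[Proof of Theorem~\ref{thm-main}]
Choose positive integers $K$ and $d$ with $K\ge2/\eps$ and $2^d\ge K^2$, put
$g_0=2(K+1)(2d+1)+1$, and run the procedure.

Let $t$ be the number of cells, which is the number of roots. A root either is a
seed or has no seed among the at least $K^2$ vertices within distance $d$ of it.
Since $(1-1/K)^{K^2}\le(1+1/K)^{-K^2}\le1/K$, we have $\mathbf E[t]\le 2n/K$.

The forest $F$ has $n-t$ edges, so there are at most $3n/2-(n-t)=n/2+t$ back
edges in total. Given $F$ and the times, Lemma~\ref{lem-indep} lets us apply
Lemma~\ref{lem-tree} to each cell together with its back edges. The expected total
cost of the cells is therefore at most $(n/2+\mathbf E[t])/3$.

A bad edge is counted in this cost unless it joins two different cells with equal
times, and each edge does so with probability at most $1/K$. Thus the common
probability $q$ from Proposition~\ref{prop-same} satisfies
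\[
q\cdot\frac{3n}{2}\le\frac13\left(\frac n2+\frac{2n}{K}\right)
+\frac1K\cdot\frac{3n}{2},
\qquad\text{so}\qquad
q\le\frac19+\frac{13}{9K}<\frac19+\eps .\qedhere
\]
\end{proof}

For $\eps=1/500$ we may take $K=1000$ and $d=20$, which gives $g_0=82\,083$.

\end{document}
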